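\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\pa}{\partial_a}
\newcommand{\pb}{\partial_b}
\newcommand{\Prob}{\mathsf{Prob}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{\bf A short proof of the PDEs for the extreme eigenvalues of GUE and LUE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Prob(n,a,b)$ be the probability that the spectrum of the $n\times n$ Gaussian or Laguerre Unitary Ensemble is contained in $(a,b)$. Basor, Chen and Zhang showed that a logarithmic derivative of this probability satisfies a second order partial differential equation, which extends the $\sigma$-form of Painlev\'e IV or V to two variables. We prove both equations by integrating by parts with two orthonormal polynomials, at a single value of $n$. No ladder operators, difference equations or Lax pairs are needed. A separate elementary estimate gives the asymptotic independence of the extreme eigenvalues in both ensembles.
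\end{abstract}

\section{Introduction}

Painlev\'e equations govern the extreme eigenvalues of the Gaussian Unitary Ensemble (GUE) and the Laguerre Unitary Ensemble (LUE). For finite $n$, Tracy and Widom \cite{TW2} expressed the law of one extreme eigenvalue through Painlev\'e IV in the first case and Painlev\'e V in the second. At a soft edge both give way to Painlev\'e II \cite{TW1}.

The joint law of the two extreme eigenvalues is given by $\Prob(n,a,b)$, the probability that no eigenvalue lies outside $(a,b)$. Basor, Chen and Zhang \cite{BCZ} found second order partial differential equations (pdes) for
\[
(\pa+\pb)\ln\Prob(n,a,b)\quad\text{(GUE)},\qquad
(a\pa+b\pb)\ln\Prob(n,a,b)\quad\text{(LUE)}.
\]
These are Theorems \ref{thm:GUE} and \ref{thm:LUE} below, and our purpose is to prove them simply.

The proof in \cite{BCZ} starts from ladder operators and three compatibility conditions. From these it extracts a system of relations among auxiliary quantities, fourteen relations in the Laguerre case. It then sums over the degree and eliminates the auxiliary quantities by solving quadratic equations. The same method was later applied to weights with several jumps by Min and Chen \cite{MC}, Chen and Lyu \cite{CL}, and Lyu, Chen and Xu \cite{LCX}. Riemann--Hilbert problems and Lax pairs are used in \cite{WX,LCX}. Earlier, pdes for gap probabilities had been derived from Virasoro constraints \cite{ASvM}, and Rumanov \cite{Rum} had obtained a second order pde for GUE from the Tracy--Widom system.

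Our proof uses only the orthonormal polynomials $\phi,\psi$ of degrees $n$ and $n-1$ on $(a,b)$. By the identity
\[
(\phi^2-\psi^2)^2+(2\phi\psi)^2=(\phi^2+\psi^2)^2,
\]
the square roots in the pdes are multiples of the boundary values of $\phi^2+\psi^2$. Boundary values are what integration by parts computes, so the pdes come out directly, with their signs. The ingredients are classical. Integrating by parts against orthogonality is Freud's method \cite{Freud}; see also \cite{Magnus}. The derivative formulas \eqref{eq:var} are standard, and the identities we reach along the way have counterparts in \cite{BCZ}. What is new, as far as we know, is that these few steps suffice and the ladder operator formalism can be dropped altogether.

The asymptotic independence of the extreme eigenvalues of GUE is due to Bianchi, Debbah and Najim \cite{BDN}, and Bornemann \cite{Bor} gave an operator-theoretic proof. In \cite{BCZ} it is approached, for both ensembles, by checking that a sum of two Painlev\'e II functions solves a formal limit of the pde. That route would also require convergence and uniqueness statements, so we use a direct estimate instead.

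Section \ref{sec:pre} contains two lemmas common to both ensembles. The pdes are proved in Sections \ref{sec:GUEpde} and \ref{sec:LUEpde}. Sections \ref{sec:GUEind} and \ref{sec:LUEind} treat large $n$ and play no part in those proofs.

\section{Preliminaries}\label{sec:pre}

Let $w=e^{-v}$ be the weight of the ensemble, defined on an interval $I$:
\[
\text{GUE: } v(x)=x^2,\ I=\mathbb R;\qquad
\text{LUE: } v(x)=x-\alpha\ln x,\ I=(0,\infty),\ \alpha>-1.
\]
(In \cite{BCZ}, $\alpha>0$.) For $n\ge1$ and points $a<b$ of $I$, we have $\Prob(n,a,b)=D_n(a,b)/D_n(I)$, where
\begin{equation}\label{eq:Dn}
D_n(a,b)=\frac1{n!}\int_{(a,b)^n}\prod_{i<j}(x_i-x_j)^2\prod_{j=1}^n w(x_j)\,dx_j .
\end{equation}
We write
\[
\partial=\pa+\pb,\qquad \delta=a\pa+b\pb,\qquad
\av f=\int_a^b fw\,dx,\qquad [f]=f(b)w(b)-f(a)w(a).
\]
Square brackets will always have this meaning. Integration by parts reads
\begin{equation}\label{eq:parts}
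[f]=\av{f'}-\av{v'f}.
\end{equation}

Let $P_j$ be the monic orthogonal polynomials for $\av{\cdot}$, and let $h_j=\av{P_j^2}$. Their coefficients are smooth in $(a,b)$, by the Gram--Schmidt formulas. Define
\[
P_n=x^n+p\,x^{n-1}+\cdots,\qquad
\beta=\gamma^2=\frac{h_n}{h_{n-1}},\qquad
\phi=\frac{P_n}{\sqrt{h_n}},\qquad \psi=\frac{P_{n-1}}{\sqrt{h_{n-1}}},
\]
with $\gamma>0$. Comparing coefficients gives
\begin{equation}\label{eq:lead}
x\psi=\gamma\phi+\cdots,\qquad
\phi'=\frac n\gamma\,\psi+\cdots,\qquad
x\phi'=n\phi-\frac p\gamma\,\psi+\cdots,
\end{equation}
where the dots have lower degree than the last term shown. In particular $\av{x\phi\psi}=\gamma$.

The only result we quote for the pdes is Heine's formula \cite[\S2.2]{Sz}. It says that $P_n(x)=\mathbb E\prod_j(x-x_j)$, where $\mathbb E$ is the expectation for the probability density on $(a,b)^n$ proportional to the integrand in \eqref{eq:Dn}. Thus
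\begin{equation}\label{eq:heine}
p=-\mathbb E(x_1+\cdots+x_n).
\end{equation}

The first lemma identifies the square roots of
\begin{equation}\label{eq:Delta}
\Delta_1=(\pa\beta)^2+4\beta(\pa p)^2,\qquad
\Delta_2=(\pb\beta)^2+4\beta(\pb p)^2 .
\end{equation}

\begin{lemma}\label{lem:end}
We have
\begin{equation}\label{eq:var}
\pb\beta=\beta\,\big((\phi^2-\psi^2)w\big)(b),\qquad
\pb p=-\gamma\,(\phi\psi w)(b).
\end{equation}
The same formulas hold for $\pa$, evaluated at $a$ and with the opposite sign. Consequently
\begin{equation}\label{eq:roots}
\partial\beta=\beta\,[\phi^2-\psi^2],\qquad
\sqrt{\Delta_2}-\sqrt{\Delta_1}=\beta\,[\phi^2+\psi^2].
\end{equation}
\end{lemma}

\begin{proof}
Since $P_j$ is monic, $\pb P_j$ has degree less than $j$. Differentiating $h_j=\av{P_j^2}$ and $0=\av{P_nP_{n-1}}$ therefore gives
\[
\pb h_j=(P_j^2w)(b),\qquad 0=(P_nP_{n-1}w)(b)+h_{n-1}\,\pb p,
\]
which proves \eqref{eq:var}. At the lower limit only the sign of the boundary term changes. Squaring and adding, we see that $\sqrt{\Delta_1}$ and $\sqrt{\Delta_2}$ are the values of $\beta(\phi^2+\psi^2)w$ at $a$ and at $b$.
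\end{proof}

The second lemma brings in the weight.

\begin{lemma}\label{lem:parts}
We have
\begin{gather}
n+\partial p=\gamma\av{v'\phi\psi},\qquad
\delta p-p=\gamma\av{xv'\phi\psi},\label{eq:mixed}\\
[\phi^2]=-\av{v'\phi^2},\qquad [\psi^2]=-\av{v'\psi^2}.\label{eq:squares}
\end{gather}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:end}, $\partial p=-\gamma[\phi\psi]$ and $\delta p=-\gamma[x\phi\psi]$. Apply \eqref{eq:parts} to $f=\phi\psi$, $x\phi\psi$, $\phi^2$ and $\psi^2$. By orthogonality and \eqref{eq:lead}, the four values of $\av{f'}$ are $n/\gamma$, $-p/\gamma$, $0$ and $0$.
\end{proof}

\section{The Gaussian Unitary Ensemble}

\subsection{Derivation of the pde}\label{sec:GUEpde}

In this section $H_n=\partial\ln\Prob(n,a,b)$.

\begin{theorem}[\cite{BCZ}]\label{thm:GUE}
For $c=a,b$, put
\[
U_c=(\partial_c^2H_n+\pa\pb H_n)^2+4(\partial_cH_n)^2(2n+\pa H_n+\pb H_n).
\]
Then
\begin{equation}\label{eq:GUE}
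2a\,\pa H_n+2b\,\pb H_n-2H_n=\sqrt{U_a}-\sqrt{U_b},
\end{equation}
and hence $\big(4(\delta H_n-H_n)^2-U_a-U_b\big)^2=4U_aU_b$.
\end{theorem}

\begin{proof}
Replacing $(a,b)$ by $(a+t,b+t)$ in \eqref{eq:Dn} amounts to replacing $w(x)$ by $e^{-(x+t)^2}$. Differentiating at $t=0$ and using \eqref{eq:heine}, we get $H_n=2p$.

Since $v'=2x$, the first identity in \eqref{eq:mixed} is $n+\partial p=2\beta$. So $4\beta=2n+\partial H_n$, and \eqref{eq:Delta} gives $U_a=16\Delta_1$ and $U_b=16\Delta_2$.

The polynomial $x\psi-\gamma\phi-\av{x\psi^2}\psi$ has degree at most $n-2$, so it is orthogonal to $x\phi$. This says that $\av{x^2\phi\psi}=\gamma\av{x(\phi^2+\psi^2)}$. The second identity in \eqref{eq:mixed}, followed by \eqref{eq:squares} and \eqref{eq:roots}, now gives
\[
\delta p-p=\beta\av{2x(\phi^2+\psi^2)}=-\beta\,[\phi^2+\psi^2]=\sqrt{\Delta_1}-\sqrt{\Delta_2}.
\]
Multiplying by $4$ yields \eqref{eq:GUE}. Squaring twice yields the polynomial form.
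\end{proof}

The proof also applies when $a=-\infty$, with all terms at $a$ omitted. It then gives the $\sigma$-form of Painlev\'e IV,
\[
(H_n'')^2=4(bH_n'-H_n)^2-4(H_n')^2(2n+H_n').
\]
The case $b=\infty$ is the same.

\subsection{Asymptotic independence of the extreme eigenvalues}\label{sec:GUEind}

The next two lemmas hold for both ensembles. Let $F_n(a)$ and $G_n(b)$ be the probabilities of $\lambda_{\min}>a$ and of $\lambda_{\max}<b$. Let $\pi_j$ be the orthonormal polynomials for $w$ on the whole of $I$, with
\[
x\pi_j=u_{j+1}\pi_{j+1}+d_j\pi_j+u_j\pi_{j-1}.
\]
For the Hermite and Laguerre polynomials these coefficients are \cite[Ch.~V]{Sz}
\begin{equation}\label{eq:rec}
\text{GUE: } d_j=0,\ u_j^2=j/2;\qquad
\text{LUE: } d_j=2j+\alpha+1,\ u_j^2=j(j+\alpha).
\end{equation}
Let $m_n$ be the measure $(\pi_n^2+\pi_{n-1}^2)w\,dx$ on $I$.

The following bound is an instance of the covariance inequalities known for determinantal processes; see \cite{PDL}. We prove it by factoring a determinant, in the spirit of \cite{Bor}.

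\begin{lemma}\label{lem:cov}
For $a<b$ in $I$,
\[
0\le F_n(a)G_n(b)-\Prob(n,a,b)\le\frac{u_n^2}{(b-a)^2}\;m_n(x<a)\;m_n(x>b).
\]
\end{lemma}

\begin{proof}
Let $A$ and $B$ be the Gram matrices of $\pi_0,\dots,\pi_{n-1}$ for the weight $w$ restricted to $x<a$ and to $x>b$. Then $A,B\ge0$ and $1-A-B>0$. The integral \eqref{eq:Dn} over any interval is the Gram determinant of $1,x,\dots,x^{n-1}$ on that interval \cite[\S2.2]{Sz}. Hence
\[
F_n=\det(1-A),\qquad G_n=\det(1-B),\qquad \Prob=\det(1-A-B).
\]
With $\hat A=(1-A)^{-1}A$ and $\hat B=B(1-B)^{-1}$, we have
\[
1-A-B=(1-A)(1-\hat A\hat B)(1-B).
\]
The eigenvalues $\mu_j$ of $\hat A\hat B$ are nonnegative, since $\hat A,\hat B\ge0$. They are less than $1$: if $A$ is replaced by $sA$, $0\le s\le1$, they start at $0$ and never equal $1$, because $1-sA-B$ is invertible. Diagonalizing $A$ and $B$ separately shows that $F_n\hat A\le A$ and $G_n\hat B\le B$. Therefore
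\[
0\le F_nG_n-\Prob=F_nG_n\Big(1-\prod_j(1-\mu_j)\Big)\le F_nG_n\tr\hat A\hat B\le\tr AB.
\]
Finally, $\tr AB$ is the integral of $K(x,y)^2w(x)w(y)$ over $x<a$, $y>b$, where by the Christoffel--Darboux formula
\[
K(x,y)=\sum_{j<n}\pi_j(x)\pi_j(y)
=u_n\frac{\pi_n(x)\pi_{n-1}(y)-\pi_{n-1}(x)\pi_n(y)}{x-y}.
\]
Apply the Cauchy--Schwarz inequality to the numerator, and use $y-x\ge b-a$.
\end{proof}

\begin{lemma}\label{lem:ind}
Suppose $n\to\infty$ with $a=d_n-2u_n+o(u_n)$ and $b=d_n+2u_n+o(u_n)$. In LUE, $\alpha$ may depend on $n$ in any way. Then
\[
\Prob(n,a,b)-F_n(a)G_n(b)\to0 .
\]
\end{lemma}

\begin{proof}
We use the classical moment argument for the arcsine law; cf.\ \cite{Nevai}. In the basis $(\pi_j)$, multiplication by $T=(x-d_n)/u_n$ is tridiagonal. By \eqref{eq:rec}, at any fixed distance from position $(n,n)$, its diagonal entries tend to $0$ and the adjacent entries tend to $1$. So for $j=n,n-1$, the moment $\int_I T^r\pi_j^2w\,dx$ tends to the number of closed walks on $\mathbb Z$ with $r$ steps $\pm1$, which is $\frac1\pi\int_0^\pi(2\cos t)^r\,dt$.

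By the method of moments, the law of $T$ under $m_n/2$ converges to the arcsine law on $-2\le T\le2$, which has no atoms. Hence $m_n(x<a)\to0$ and $m_n(x>b)\to0$. Since $u_n/(b-a)\to1/4$, Lemma \ref{lem:cov} completes the proof.
\end{proof}

For GUE, fix $\kappa>0$ and take
\[
a=-\sqrt{2n}+\kappa\xi n^{-1/6},\qquad b=\sqrt{2n}+\kappa\eta n^{-1/6}.
\]
Then $F_n(a)\to F_2(-\sqrt2\kappa\xi)$ and $G_n(b)\to F_2(\sqrt2\kappa\eta)$, where $F_2$ is the Tracy--Widom distribution \cite{TW1}. Lemma \ref{lem:ind} gives
\[
\Prob(n,a,b)\to F_2(-\sqrt2\kappa\xi)\,F_2(\sqrt2\kappa\eta).
\]

\section{The Laguerre Unitary Ensemble}

\subsection{Derivation of the pde}\label{sec:LUEpde}

In this section $H_n=\delta\ln\Prob(n,a,b)$. Replacing $(a,b)$ by $(ta,tb)$ in \eqref{eq:Dn} amounts to multiplying by $t^{n(n+\alpha)}$ and replacing $w(x)$ by $x^\alpha e^{-tx}$. Differentiating at $t=1$ and using \eqref{eq:heine}, we get
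\[
H_n=n(n+\alpha)+p.
\]
Since $xv'=x-\alpha$, the second identity in \eqref{eq:mixed} is $\delta p-p=\beta$, that is,
\begin{equation}\label{eq:beta}
\beta=n(n+\alpha)-H_n+a\,\pa H_n+b\,\pb H_n .
\end{equation}
Thus \eqref{eq:Delta} becomes
\begin{align*}
\Delta_1&=(a\,\pa^2H_n+b\,\pa\pb H_n)^2+4\beta(\pa H_n)^2,\\
\Delta_2&=(b\,\pb^2H_n+a\,\pa\pb H_n)^2+4\beta(\pb H_n)^2 .
\end{align*}
Following \cite{BCZ}, we put $l=2\beta$ and
\[
k=l\,\big(H_n+(2n+\alpha-a)\pa H_n+(2n+\alpha-b)\pb H_n+2\,\pa H_n\,\pb H_n\big)+\pa\beta\,\pb\beta .
\]
By \eqref{eq:beta}, all these quantities are polynomials in $a$, $b$, $H_n$ and the derivatives of $H_n$ up to order two.

\begin{theorem}[\cite{BCZ}]\label{thm:LUE}
The function $H_n$ satisfies
\begin{equation}\label{eq:LUE}
k=l\big(\sqrt{\Delta_2}-\sqrt{\Delta_1}\big)-\sqrt{\Delta_1\Delta_2},
\end{equation}
and hence $\big(k^2+\Delta_1\Delta_2-l^2(\Delta_1+\Delta_2)\big)^2=4(k+l^2)^2\Delta_1\Delta_2$.
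\end{theorem}

\begin{proof}
Since $v'=1-\alpha/x$, the other three identities of Lemma \ref{lem:parts} are
\begin{equation}\label{eq:three}
n+\partial H_n=-\alpha\gamma\av{\phi\psi/x},\qquad
1+[\phi^2]=\alpha\av{\phi^2/x},\qquad
1+[\psi^2]=\alpha\av{\psi^2/x}.
\end{equation}
Now $(\phi-\phi(0))/x=\psi/\gamma+\cdots$ has degree $n-1$, and $(\psi-\psi(0))/x$ has degree at most $n-2$. Pairing these two polynomials with $\phi$ and with $\psi$ gives
\begin{align*}
\av{\phi^2/x}&=\phi(0)\av{\phi/x},&
\av{\phi\psi/x}-1/\gamma&=\phi(0)\av{\psi/x},\\
\av{\phi\psi/x}&=\psi(0)\av{\phi/x},&
\av{\psi^2/x}&=\psi(0)\av{\psi/x}.
\end{align*}
Therefore $\av{\phi\psi/x}\big(\av{\phi\psi/x}-1/\gamma\big)=\av{\phi^2/x}\av{\psi^2/x}$. Multiply by $4\alpha^2\beta^2$, and use \eqref{eq:three} and then \eqref{eq:roots}:
\begin{align}
4\beta(n+\partial H_n)(n+\alpha+\partial H_n)
&=4\beta^2\big(1+[\phi^2]\big)\big(1+[\psi^2]\big)\nonumber\\
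&=\big(2\beta+\sqrt{\Delta_2}-\sqrt{\Delta_1}\big)^2-(\partial\beta)^2 .\label{eq:compact}
\end{align}
This is already the pde. To put it in the stated form, expand using $n(n+\alpha)=\beta+H_n-\delta H_n$, which gives
\[
(\partial\beta)^2+4\beta(n+\partial H_n)(n+\alpha+\partial H_n)=l^2+\Delta_1+\Delta_2+2k .
\]
Equating this to $(l+\sqrt{\Delta_2}-\sqrt{\Delta_1})^2$ yields \eqref{eq:LUE}. For the polynomial form, move $\sqrt{\Delta_1\Delta_2}$ to the left and square twice.
\end{proof}

In \cite{BCZ}, equation \eqref{eq:LUE} is stated with three undetermined signs. The form \eqref{eq:compact}, with its signs, appears in \cite{LCX}. For $\alpha>0$ the proof also applies when $a=0$, with all terms at $a$ omitted. It then gives the $\sigma$-form of Painlev\'e V,
\[
(bH_n'')^2=\big(H_n+(2n+\alpha-b)H_n'\big)^2-4(H_n')^2\big(n(n+\alpha)-H_n+bH_n'\big).
\]
The case $b=\infty$ is the same.

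\begin{remark}
The arXiv version of \cite{BCZ} also restates \eqref{eq:LUE} in a repeatedly squared form, whose constants need a correction. Equation \eqref{eq:LUE} gives
\[
k^2-l^2(\Delta_1+\Delta_2)-\Delta_1\Delta_2=-2l\sqrt{\Delta_1\Delta_2}\,\big(l+\sqrt{\Delta_2}-\sqrt{\Delta_1}\big).
\]
Three further squarings produce that form, with $-2\sqrt{\Delta_1\Delta_2}$, $64$ and $16384$ in place of $+\sqrt{\Delta_1\Delta_2}$, $16$ and $1024$. As printed, it would imply $|2k-\sqrt{\Delta_1\Delta_2}|=l\,|\sqrt{\Delta_1}\pm\sqrt{\Delta_2}|$. This fails for $n=1$ and $b-a=\epsilon\to0$, where $l\sim\epsilon^2/6$ and each of $\Delta_1$, $\Delta_2$, $-k$ is asymptotic to $\epsilon^2/9$.
\end{remark}

\subsection{Scaling at the edges}\label{sec:LUEind}

Let $\alpha=\theta n$ with $\theta>0$. Put $L=2+\theta-2\sqrt{1+\theta}$ and $R=2+\theta+2\sqrt{1+\theta}$, and take
\[
a=Ln+\kappa L^{2/3}n^{1/3}\xi,\qquad b=Rn+\kappa R^{2/3}n^{1/3}\eta .
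\]
By \eqref{eq:rec}, $d_n-2u_n=Ln+1$ and $d_n+2u_n=Rn+1$. So Lemma \ref{lem:ind} applies, and the extreme eigenvalues are asymptotically independent.

The splitting of $H_n$ asserted in \cite{BCZ} now follows from the one-edge limits $F(\xi)=\lim F_n(a)$ and $G(\eta)=\lim G_n(b)$. These are Tracy--Widom laws up to a linear change of variable (see \cite{FS} for Wishart matrices). We use only that they exist and are positive and differentiable.

The integrand of \eqref{eq:Dn}, times the indicator of $a<x_1<\cdots<x_n<b$, is log-concave in $(a,b,x_1,\dots,x_n)$. By Pr\'ekopa's theorem \cite{Pre}, that marginals of log-concave functions are log-concave, $\ln\Prob$ is concave in $(\xi,\eta)$. It converges pointwise to $\ln F(\xi)+\ln G(\eta)$. Its first derivatives converge too, because they lie between the left and right difference quotients. Hence
\[
n^{-2/3}H_n\to\frac{L^{1/3}}{\kappa}\,\frac{F'(\xi)}{F(\xi)}+\frac{R^{1/3}}{\kappa}\,\frac{G'(\eta)}{G(\eta)} .
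\]
For GUE, in the scaling of Section \ref{sec:GUEind}, the same argument gives $\kappa n^{-1/6}H_n\to F'(\xi)/F(\xi)+G'(\eta)/G(\eta)$.

\end{document}
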